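\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Po}{{\mathcal P}}
\newcommand{\OM}{{\mathcal O}^M}
\newcommand{\wF}{{\widehat F}}
\newcommand{\TF}{{\widetilde F}}
\newcommand{\om}{\omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\p}{\partial}
\newcommand{\NI}{\noindent}
\newcommand{\QED}{\hfill$\Box$\medskip}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Flux}{Flux}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The enlarged Hamiltonian group]{A short proof of McDuff's theorem on the
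enlarged Hamiltonian group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McDuff proved that the obstruction to reducing the structural group of a
symplectic bundle to her enlarged Hamiltonian group is a Leray--Serre
differential of the symplectic class, and that the same obstruction decides
whether the flux extends to a crossed homomorphism on the full
symplectomorphism group. We read off both statements from one cellular
cocycle, on a model of the classifying space that has an edge for every
symplectomorphism. On this model an extension of the flux is just a primitive
of the cocycle modulo the flux group. The resulting criterion for extending
the flux holds for closed forms of any degree.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

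\subsection{Two extension problems}

This note concerns two questions about the group $G=\Symp(M,\om)$ of a closed
connected symplectic manifold. Give $G$ the $C^\infty$-topology, let $G_0$ be
the path component of the identity, and put $V=H^1(M;\R)$. There is a flux
homomorphism $\Flux:G_0\to V/\Ga$, where $\Ga$ is the flux group; the
definitions are recalled in \S\ref{sec:def}. A map $F$ from $G$ to a quotient
module of $V$ is a {\bf crossed homomorphism} if
\begin{equation}\label{eq:crossed}
F(gh)=F(h)+h^*F(g).
\end{equation}
The first question is algebraic:
\begin{quote}{\it
is $\Flux$ the restriction of a crossed homomorphism $G\to V/\Ga$?}
\end{quote}
The second concerns bundles $M\to P\to B$ with structural group $G$:
\begin{quote}{\it
is $[\om]$ the restriction of a class in $H^2(P;\R)$?}
\end{quote}
For a smooth bundle, a construction of Thurston \cite[Thm.~6.3]{MS} turns such
a class into a closed $2$-form that restricts to the symplectic form on every
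fiber. So when the class exists we say that $P$ has a {\bf closed connection
form}.

Kotschick and Morita \cite{KM} extended the flux when $M$ is monotone.
K\c edra, Kotschick and Morita \cite{KKM} showed that if $[\om]$ extends over
every bundle, then $\Ga=0$ and the flux extends. The exact relation between
the two questions was found by McDuff \cite{Mc}. Our aim is to give a short
proof of her theorem.

\subsection{The theorem}

Let $\Po\subset\R$ be the $\Q$-span of the periods of $\om$, and put
$L=H^1(M;\Po)$. This is a countable subgroup of $V$ that contains $\Ga$.
McDuff defined a crossed homomorphism $\wF:G\to V/L$ that extends the flux
modulo $L$. Its kernel is the {\bf enlarged Hamiltonian group} $\Ham^s$, which
we denote by $\Hh$. There is a single obstruction
$$
\OM\in H^2(BG;L)
$$
to lifting a map into $BG$ to $B\Hh$. We construct all of these in
\S\ref{sec:def}. Here and below, coefficients on $BG$ are twisted by the action
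of $\pi_0(G)$ on the cohomology of $M$.

\begin{theorem}[{McDuff \cite[Thm.~1.10]{Mc}}]\label{thm:main}\hfill

\NI{\rm (i)} In the Leray--Serre spectral sequence of the universal $M$-bundle
over $BG$ with coefficients in $\Po$, the differential $d_2$ sends
$[\om]\in H^2(M;\Po)$ to $\OM$.\smallskip

\NI{\rm (ii)} $\Flux$ extends to a crossed homomorphism $\TF:G\to V/\Ga$ if and
only if $\OM$ is in the image of $H^2(BG;\Ga)\to H^2(BG;L)$.
\end{theorem}

We also derive its two consequences, \cite[Cor.~1.11 and 1.12]{Mc}. In these
the base of a bundle is a finite connected complex.

\begin{cor}\label{cor:ext}
A symplectic $M$-bundle has a closed connection form if and only if its
classifying map lifts to $B\Hh$.
\end{cor}

\begin{cor}\label{cor:all}
All symplectic $M$-bundles have closed connection forms if and only if $\Ga=0$
and $\Flux$ extends to a crossed homomorphism $G\to V$.
\end{cor}

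\subsection{The method, and earlier work}

Over a wedge of circles every bundle can be made flat, in many ways. Each way
gives a cocycle that represents $d_2[\om]$ over $\R$. We make two choices. If
the holonomy lies in $\Hh$, the cocycle is the obstruction cocycle, and this
gives (i). If the holonomy is {\it onto} $G$, the primitives of the cocycle
modulo $\Ga$ are, up to sign, the extensions of $\Flux$, and this gives (ii).

The second choice is the main simplification. In \cite{Mc} one direction of
(ii) uses a further obstruction class, attached to $\ker\TF$. The other uses
compatible cell structures on $B\Hh$ and $BG$, with one edge for each
component, to find a section of $G\to\pi_0(G)$ that is multiplicative modulo
$\Ham$; the crossed homomorphism is then built from this section. An
alternative, sketched in \cite[Rem.~3.7]{Mc}, modifies the bundle over the
$2$-cells and applies the method of \cite{KKM} to the discrete group. Here both
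directions come from one formula, and no subgroup of $G$ has to be constructed.
The preparation is also shorter. One explicit homotopy, in
Lemma~\ref{le:pair}, replaces the transitivity lemma, the quasitopology on
$V/L$ and the two-sided homotopy quotients of \cite[2.2, 2.6, 3.4]{Mc}. Beyond
the elementary properties of flux, we use only the cellular definitions of the
primary obstruction and of $d_2$, as in \cite[Ch.~VI, XIII]{W}.

Several ingredients are not new. The integral in Lemma~\ref{le:cocycle} is the
one computed for mapping tori in \cite[\S2]{KKM}, and for restricted holonomy
in \cite[Lemma~3.5]{Mc}. McDuff also uses the divisibility of $\Po$ to pass to
real coefficients. Describing $H^2$ by a free presentation goes back to
Eilenberg and Mac Lane \cite{EM}. We write $\wF$ in terms of a Cheeger--Simons
character \cite{CS}, as is done for integral forms in \cite{DJNV}. For other
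approaches to the obstruction, see Gal--K\c edra \cite{GK}, who treat integral
forms using prequantum bundles, and Tsemo \cite{Ts}, who uses gerbes.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Definition of $\Hh$ and of the obstruction class}\label{sec:def}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Since $\om$ is closed, a continuous $2$-chain in $M$ with smooth boundary has a
well defined area. The {\bf flux} $\Phi(g_t)\in V$ of a path $g_t$,
$0\le t\le1$, in $G$ assigns to a smooth $1$-cycle $\ga$ the area of the
cylinder $(t,s)\mapsto g_t(\ga(s))$, whose boundary is $g_1\ga-g_0\ga$. It
depends continuously on the path, is invariant under homotopy with fixed ends,
is additive under concatenation, and satisfies $\Phi(ag_tb)=b^*\Phi(g_t)$ for
$a,b\in G$. Hence it is also additive under pointwise products of paths that
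start at $1$. The fluxes of loops form the $G$-invariant subgroup
$\Ga\subset L$, and $\Flux(g)$ is the flux of any path from $1$ to $g$, taken
modulo $\Ga$.

Represent each $v\in V$ by a closed $1$-form $\alpha_v$ depending linearly on
$v$, and let $\psi_v\in G$ be the time-$1$ map of the vector field $X$ with
$\iota_X\om=\alpha_v$. Then $\psi_v$ is continuous in $v$, $\psi_0=1$, and
$\Phi(\psi_{tv})=v$.

Choose a complement $\Po'$ to the $\Q$-subspace $\Po$ of $\R$. Applying
$\Hom(H_1(M;\Z),\,\cdot\,)$ gives splittings {\it of $G$-modules}
\begin{equation}\label{eq:split}
V=L\oplus L',\qquad V/\Ga=(L/\Ga)\oplus L',
\end{equation}
and shows that $V/L=\Hom(H_1(M;\Z),\R/\Po)$.

A {\bf character} is a homomorphism $\chi$ from the smooth integral $1$-cycles
of $M$ to $\R/\Po$ such that $\chi(\p W)=\int_W\om$ for all smooth $2$-chains
$W$. This formula is well defined on boundaries, and $\R/\Po$ is divisible, so
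characters exist. Fix any one, and put
$$
\wF(g)=g^*\chi-\chi\in V/L,\qquad \Hh=\{g\in G:\wF(g)=0\}.
$$
This makes sense because $g^*\chi-\chi$ vanishes on boundaries. Clearly $\wF$
satisfies \eqref{eq:crossed}. Evaluating $\chi$ on the boundary of a cylinder
shows that for every path
\begin{equation}\label{eq:stokes}
\wF(g_1)-\wF(g_0)=\Phi(g_t)\mod L.
\end{equation}

\begin{lemma}\label{le:pair}
$\Hh$ meets every path component of $G$, the flux is an isomorphism
$\pi_1(G,\Hh)\to L$, and $\pi_k(G,\Hh)=0$ for $k\ge2$.
\end{lemma}

\begin{proof}
By \eqref{eq:stokes}, $g\psi_{-v}\in\Hh$ whenever $v$ represents $\wF(g)$. This
proves the first claim. Also by \eqref{eq:stokes}, a path from $1$ to $\Hh$ has
flux in $L$. Since $L$ is countable, this flux is constant under deformation,
and so defines a homomorphism $\pi_1(G,\Hh)\to L$. The paths $\psi_{tv}$,
$v\in L$, show that it is onto.

Now let $f:(D^k,\p D^k,*)\to(G,\Hh,1)$, and assume that $\Phi(f)=0$ if $k=1$.
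Let $u(z)\in V$ be the flux of $f$ along the segment from $*$ to $z$. Then $u$
is continuous and $u(z)$ represents $\wF(f(z))$. Moreover $u$ vanishes on
$\p D^k$: for $k\ge2$ this is because $u(\p D^k)$ is a connected subset of $L$
containing $0$. Hence $f(z)\psi_{-tu(z)}$ deforms $f$ into $\Hh$ relative to
$\p D^k$.
\end{proof}

Since $\pi_{k+1}(BG,B\Hh)\cong\pi_k(G,\Hh)$, the homotopy fiber of
$B\Hh\to BG$ is a $K(L,1)$. The associated local system is the usual one,
because $\Phi(h^{-1}g_th)=h^*\Phi(g_t)$. The class $\OM\in H^2(BG;L)$ is the
primary obstruction to a section. A map $\phi:B\to BG$ from a CW complex lifts
to $B\Hh$ exactly when $\phi^*\OM=0$.

\begin{rmk}
These are the objects of \cite{Mc}. There one takes the $1$-cycles modulo
boundaries of chains of zero area, tensored with $\Q$, and chooses a splitting
$s$ of the projection from this group to $H_1(M;\Q)$, whose kernel is $\R/\Po$.
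If $\langle\ga\rangle$ is the class of $\ga$ in this group, then
$\chi(\ga)=\langle\ga\rangle-s[\ga]$ is a character, and
$(g^*\chi-\chi)(\ga)=g_*s[\ga]-sg_*[\ga]$ is McDuff's formula for $\wF_s(g)$.
By \eqref{eq:stokes}, our identification of $\pi_1(G,\Hh)$ with
$L=\pi_1(V/L)$ is the one induced by $\wF$. Finally, \cite{Mc} refines the
subspace topology on $\Hh$ by making the cosets of $\Ham=\ker\Flux$ open. This
does not change the maps from discs to $\Hh$. Indeed, paths in $\Hh$ have zero
flux, as in the proof above, so each such disc lies in one coset.
\end{rmk}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Flat structures over the $1$-skeleton}\label{sec:flat}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Except in the proof of Theorem~\ref{thm:main}, $d_2[\om]$ now denotes the
differential with real coefficients.

\subsection{The flux cocycle}

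Let $B$ be a CW complex with one vertex, whose $2$-cells are attached along
words in the edges. Write $B_k$ for its skeleta and $\F$ for the free group
$\pi_1(B_1)$, with loops composed from right to left. Let $P\to B$ be a
symplectic bundle, and identify the fiber over the vertex with $M$.

A {\bf flat structure} is a trivialization of $P$ along each edge, starting
from this identification. It defines parallel transport along words, with
holonomy $\rho:\F\to G$. For an edge $e$ the bundle determines the path
component of $\rho(e)$, but we may choose $\rho(e)$ freely in that component.

Along the boundary of a $2$-cell $D$ we now have two families of
identifications of $M$ with the fibers, both starting at the identity. One is
the parallel transport $\tau_t$. The other is the restriction $\kappa_t$ of a
trivialization $\kappa$ over $D$. Their discrepancy
$$
k_t=\tau_t^{-1}\kappa_t
$$
is a path in $G$ from $1$ to $\rho(\p D)^{-1}$. Define a cellular cochain by
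$c(D)=\Phi(k_t)\in V$. Then $\rho(\p D)\in G_0$, and
\begin{equation}\label{eq:key}
c(D)=-\Flux\bigl(\rho(\p D)\bigr)\mod\Ga.
\end{equation}

\begin{lemma}\label{le:cocycle}
For every flat structure, $c$ is a cocycle representing
$d_2[\om]\in H^2(B;V)$.
\end{lemma}

\begin{proof}
Let $P_k$ be the part of $P$ over $B_k$. By the definition of the spectral
sequence, $d_2[\om]$ is represented by the coboundary
$$
\delta\tilde a\in H^3(P_2,P_1;\R)=C^2(B;V)
$$
of any class $\tilde a\in H^2(P_1;\R)$ that extends $[\om]$. The value of this
cochain on a cell $D$ and a $1$-cycle $\ga$ in $M$ is the value of $\tilde a$
on the torus $\kappa(\p D\times\ga)$.

Now $P_1$ consists of the mapping tori of the $\rho(e)$, glued along $M$. The
pullback of $\om$ to $[0,1]\times M$ descends to a closed form on each of them,
and these forms agree on $M$. Let $\tilde a$ be the class they define. In the
trivialization $\tau$ the form is the pullback of $\om$, and the torus is
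$(t,s)\mapsto(t,k_t(\ga(s)))$. So its area is $\Phi(k_t)(\ga)$.
\end{proof}

\subsection{Proof of the theorem}

We use the following model of $BG$. Let $B_1$ be a wedge of circles $e_g$, one
for each $g\in G$, and give it the flat bundle with holonomy $\rho(e_g)=g$. On
fundamental groups its classifying map $B_1\to BG$ is the surjection
$\F\to\pi_0(G)$ with kernel
$$
R=\rho^{-1}(G_0).
$$
Attach a $2$-cell along every word in $R$ and extend the map over it. The map
is now an isomorphism on $\pi_1$. By attaching further cells of dimension at
least $2$ we make it a weak equivalence $B\to BG$. The boundaries of the
$2$-cells of $B$ are precisely the elements of $R$.

\begin{prop}\label{prop:flux}
$\Flux$ extends to a crossed homomorphism $G\to V/\Ga$ if and only if
$d_2[\om]$ maps to zero in $H^2(BG;V/\Ga)$.
\end{prop}

\begin{proof}
A cellular $1$-cochain on $B$ is a function $f$ from the edges to $V/\Ga$.
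Since $\F$ is free, this is the same as a crossed homomorphism on $\F$:
$$
f(ww')=f(w')+\rho(w')^*f(w).
$$
Its coboundary is $\delta f(D)=f(\p D)$. Hence, by \eqref{eq:key}, the equation
$\delta f=-c$ modulo $\Ga$ says exactly that
\begin{equation}\label{eq:prim}
f=\Flux\circ\rho\quad\text{on } R.
\end{equation}
If $\TF$ extends $\Flux$, then $f=\TF\circ\rho$ solves \eqref{eq:prim}.
Conversely, a solution $f$ vanishes on $\ker\rho$, and so is constant on its
cosets. Since $\rho$ is onto, $f=\TF\circ\rho$ for a crossed homomorphism $\TF$
on $G$, and \eqref{eq:prim} says that $\TF$ extends $\Flux$.
\end{proof}

\NI{\bf Proof of Theorem~\ref{thm:main}.}
By \eqref{eq:split}, the maps
$$
i:H^2(BG;L)\to H^2(BG;V),\qquad j:H^2(BG;L/\Ga)\to H^2(BG;V/\Ga)
$$
are injective.

(i) Since $\Hh$ meets every component of $G$, the bundle over $B_1$ has another
flat structure, whose holonomy lies in $\Hh$. This reduces its structural group
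to $\Hh$. The obstruction to extending the reduction over a cell $D$ is, by
definition, the class in $\pi_1(G,\Hh)$ of the path that compares an
$\Hh$-trivialization along $\p D$ with a trivialization over $D$. That path is
$k_t$, so the obstruction cocycle is $c$.\footnote{As in any such identity, the
sign rests on orientation conventions. Ours are that the comparison path is
$\tau_t^{-1}\kappa_t$ and that $D\times\ga$ has the product orientation.} By
Lemma~\ref{le:cocycle}, $i(\OM)$ is the real differential of $[\om]$. By
naturality, $i$ sends the differential with coefficients in $\Po$ to the same
class. Since $i$ is injective, (i) follows.

(ii) By exactness, $\OM$ comes from $H^2(BG;\Ga)$ if and only if it vanishes in
$H^2(BG;L/\Ga)$. Since $j$ is injective, this holds if and only if $i(\OM)$
vanishes in $H^2(BG;V/\Ga)$. Now apply Proposition~\ref{prop:flux}.\QED

\subsection{Closed connection forms}\hfill\medskip

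\NI{\bf Proof of Corollary~\ref{cor:ext}.}
By Theorem~\ref{thm:main}(i) and \eqref{eq:split}, the classifying map lifts if
and only if $a=[\om]$ satisfies $d_2a=0$ in the real spectral sequence of the
bundle. It remains to see that then $d_3a=0$ as well. We repeat the argument of
K\c edra--McDuff \cite{KMc}. If $\dim M=2n$, then
$$
0=d_3(a^{n+1})=(n+1)\,a^n\,d_3a.
$$
Multiplication by $a^n$ is an isomorphism $E_2^{3,0}\to E_2^{3,2n}$, and no
differential enters the top row. So it is injective on $E_3^{3,0}$, and
$d_3a=0$.\QED

\NI{\bf Proof of Corollary~\ref{cor:all}.}
If $\Ga=0$ and $\Flux$ extends, then $\OM=0$ by Theorem~\ref{thm:main}(ii), and
Corollary~\ref{cor:ext} applies. Conversely, suppose that $d_2[\om]=0$ for all
bundles over finite complexes. For the bundle over $S^2$ clutched by a loop in
$G$, the path $k_t$ is that loop, so Lemma~\ref{le:cocycle} shows that its flux
is zero. Hence $\Ga=0$. The space $H^2(BG;V)$ is dual to
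$H_2(BG;H_1(M;\R))$, and every cycle is carried by a finite complex. Hence the
universal class $d_2[\om]$ vanishes, and $\Flux$ extends by
Proposition~\ref{prop:flux}.\QED

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A further remark}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Lemma~\ref{le:cocycle} and Proposition~\ref{prop:flux} use neither $\Hh$ nor
the nondegeneracy of $\om$. Let $\alpha$ be any closed $p$-form on a closed
manifold $M$, with $p\ge1$, and let $G$ be the group of diffeomorphisms that
preserve it. With $(p-1)$-cycles in place of $1$-cycles, the same proofs show
that the flux $G_0\to H^{p-1}(M;\R)/\Ga_\alpha$ extends to a crossed
homomorphism on $G$ if and only if
$$
d_2[\alpha]\in H^2\bigl(BG;H^{p-1}(M;\R)\bigr)
$$
vanishes modulo $\Ga_\alpha$. If $[\alpha]$ extends over every bundle, then
$d_2[\alpha]=0$, and bundles over $S^2$ show that $\Ga_\alpha=0$. So this
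criterion contains \cite[Thm.~1]{KKM}.

\end{document}
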